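\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Prob}{Problem}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ms}{\operatorname{ms}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\rA}{\mathrm A}
\newcommand{\rC}{\mathrm C}
\newcommand{\rG}{\mathrm G}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Width of Chevalley groups]{Width of Chevalley groups\\ over rings of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

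\begin{abstract}
We determine the elementary width of Chevalley groups of rank $\ge2$ over every finitely generated commutative ring of Krull dimension $\le1$, up to factors depending only on the root system. It is governed by the width of a finite group of roots of unity with respect to norm residue symbols. As a result, the uniform bound known for Dedekind rings of arithmetic type extends to all one-dimensional finitely generated domains and to their relative elementary subgroups. It fails for integral group rings: over $\Z[(\Z/p)^r]$, $p$ odd, the width grows linearly in $r$. The same invariant shows that van der Kallen's failure of bounded generation does not require infinite transcendence degree. Over the subring $\Z[2x,2x^5,2x^{25},\ldots]$ of $\Z[x]$, the elementary Chevalley groups of all these types have infinite width. The problem for $\SL(n,\Z[x])$ itself is not settled here.
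\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\Phi$ is a reduced irreducible root system with $\rk\Phi\ge2$, rings are commutative with 1, and $G(\Phi,R)$ is the simply connected Chevalley group. The \emph{length} $\ell(g)$ of an element of the elementary subgroup $E(\Phi,R)$ is the least number of root unipotents $x_\alpha(\xi)$ with product $g$. The \emph{width} $w(\Phi,R)\le\infty$ is the supremum of the lengths.

For an ideal $I$, the relative elementary subgroup $E(\Phi,R,I)$ is generated by the Stein--Tits--Vaserstein elements
$$z_\alpha(\xi,\eta)=x_{-\alpha}(\eta)x_\alpha(\xi)x_{-\alpha}(-\eta),\qquad \xi\in I,\ \eta\in R.$$
Hazrat, Vavilov and Zhang \cite{HVZ} found similar generators for the mixed commutator subgroups $[E(\Phi,R,I),E(\Phi,R,J)]$. Their main application is Stepanov's theorem \cite{Step} that a \emph{single} commutator has bounded length in these generators, whatever the ring. This leaves the question of when the \emph{whole} group has bounded length, and what the bound depends on. The two main known answers are as follows.

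\begin{The}[{\cite{KPV2}, \cite{vdK}}]\label{T1}
{\rm(a)} There is a constant $L(\Phi)$ such that $w(\Phi,R)\le L(\Phi)$ for every Dedekind ring $R$ of arithmetic type.

{\rm(b)} If a field $k$ has infinite transcendence degree over its prime field, then $w(\rA_l,k[x])=\infty$.
\end{The}

Part (a), due in this form to Kunyavski\u\i, Plotkin and Vavilov, completes work of Carter and Keller, Tavgen, Morgan, Rapinchuk and Sury, Nica, Trost and others. Part (b) is due to van der Kallen, who asked what happens for $\Z[x]$ and $\Q[x]$. His proof uses arbitrarily many independent derivations. We know of no earlier domain of finite transcendence degree over its prime ring with $w(\rA_l,R)=\infty$, $l\ge2$.

Here we describe the width for all finitely generated rings of dimension $\le1$, and construct such a domain inside $\Z[x]$. Both results depend on the following invariant.

Let $R$ be finitely generated, with $\dim R\le1$. Consider the minimal primes $\mathfrak p$ for which $R/\mathfrak p$ is an order in a totally imaginary number field, and let $K_1,\ldots,K_t$ be these fields, one for each such prime. Let $m_i$ be the number of roots of unity in $K_i$, put $m=m_1\cdots m_t$, and let $\bar R$ be the image of $R$ in $K_1\times\cdots\times K_t$. For $u,v\in\bar R$ invertible modulo $m$, define the \emph{symbol}
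$$(u,v)=\Big(\prod_{\mathfrak P\mid m}(u,v)_{\mathfrak P}\Big)_{1\le i\le t}\in\mu_{m_1}\times\cdots\times\mu_{m_t}.$$
In the $i$-th component, $\mathfrak P$ runs over primes of $K_i$, and $(\ ,\ )_{\mathfrak P}$ is the norm residue symbol of degree $m_i$. Let $\lambda(R)$ be the least integer $k\ge0$ such that every product of symbols is a product of at most $k$ symbols. For $t=0$ we have $\lambda(R)=0$.

\begin{The}\label{T2}
There are an absolute constant $C$ and constants $c(\Phi)>0$ such that
$$c(\Phi)\,\lambda(R)\le w(\Phi,R)\le C\,|\Phi|\,\big(1+\lambda(R)\big)$$
for every finitely generated ring $R$ of dimension $\le1$.
\end{The}

The invariant is small for domains, but it is not bounded in general.

\begin{The}\label{T3}
If a ring $R$ as above is generated by $d$ elements, then $\lambda(R)\le\min(t,d+1)$. For an odd prime $p$ and $r\ge1$,
$$\frac r{3p}\le\lambda\big(\Z[(\Z/p)^r]\big)\le r+1.$$
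\end{The}

\begin{The}\label{T4}
For every $\Phi$, one has $w(\Phi,R)=\infty$ for each of the following rings:
\begin{itemize}
\item the subring $\Z[2x,2x^5,2x^{25},2x^{125},\ldots]$ of $\Z[x]$;
\item the group ring $\Z[A]$ of an infinite elementary abelian $p$-group, $p$ odd;
\item the subalgebra $k\big[x^{q^{2i}}y,\ x^{q^{2i+1}+1}y\ :\ i\ge1\big]$ of $k[x,y]$, where $k$ is any field, $q=\operatorname{char}k$ if this is positive, and $q=2$ otherwise.
\end{itemize}
\end{The}

Thus, in every characteristic, the width over finitely generated domains is uniformly bounded in dimension one and is not uniformly bounded in dimension two. For $\Phi\neq\rC_2,\rG_2$ the same conclusions hold for commutator width. We also obtain uniform bounds for $E(\Phi,R,I)$ and $[E(\Phi,R,I),E(\Phi,R,J)]$ over all Dedekind rings of arithmetic type, see Corollaries~\ref{C2} and~\ref{C3}.

For orders in number fields, the closest earlier result is the theorem of Carter, Keller and Paige for $\SL_n$, where the bound depends on the degree of the field \cite{Mor}. The relative bounds of Sinchuk and Smolensky \cite{SS} and of Gvozdevsky \cite{Gv} depend on the field. They also require a real place or an ideal prime to the number of roots of unity.

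Our lower bounds follow van der Kallen in measuring length by $K_2$, with norm residue symbols in place of derivations. On group rings these symbols were used by Alperin, Dennis, Oliver and Stein to compute $SK_1$ \cite{ADOS}. The upper bound combines the Cayley--Hamilton device of Carter and Keller \cite{CK} with Lemma~\ref{L10}, which removes the dependence on the field. Kummer extensions are used to control multiplicative orders in \cite{MRS} as well, there for units.

After the background in \S\,1, we develop the lower bounds in \S\,2 and the tools for the upper bound in \S\,3. Theorems~\ref{T2}, \ref{T3} and~\ref{T4} are proved in \S\S\,4--6, and \S\,7 lists what remains open.

\section{Preliminary facts}

We often omit $\Phi$ from the notation. The principal congruence subgroup of level $I$ is $G(R,I)$. By the theorem of Suslin, Kopeiko and Taddei, $E(R,I)$ is normal in $G(R)$. Fix a long root $\alpha$, and let $\varphi\colon\SL_2\to G$ be the corresponding embedding.

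\subsection{Direct products and doubles}
Let $P=\prod_kR_k$, so that $G(P)=\prod_kG(R_k)$. A sequence of elements $g_k\in E(R_k)$ lies in $E(P)$ if and only if the lengths $\ell(g_k)$ are bounded. Indeed, words of bounded length can be padded with trivial letters so that they all follow one sequence of roots. This reformulation comes from \cite{vdK}.

The double of $R$ along $I$ is $D=\{(r,s)\in R\times R: r-s\in I\}$. If $R$ is finitely generated of dimension $\le1$, then so is $D$. Inspecting generators gives
\begin{equation}\label{double}
\begin{aligned}
(g,h)\in E(D)&\ \Longrightarrow\ gh^{-1}\in E(R,I),\\
g\in E(R,I)&\ \Longrightarrow\ (g,1)\in E(D).
\end{aligned}
\end{equation}

\subsection{Gauss decomposition and rank reduction}

\begin{Lem}\label{L1}
{\rm(a)} If $R$ is a finite product of local rings, then $G(R)=E(R)$ and $w(\Phi,R)\le2|\Phi|$.

{\rm(b)} For any $R$, one has $w(\Phi,R)\le w(\Phi,R_{\rm red})+|\Phi|+6\rk\Phi$.

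{\rm(c)} For any $R$, one has $w(\Phi,R)\le|\Phi|\max_\Delta w(\Delta,R)$, where $\Delta=\rA_2,\rC_2,\rG_2$.
\end{Lem}

Part (a) is the factorisation $G(R)=UU^-UU^-$ of \cite{VSS}. For (b), an element that is trivial modulo the nilradical lies in the open cell $U^-TU$, and elements of $T$ have length $\le6\rk\Phi$. Part (c) follows from Tavgen's reduction theorem \cite[Theorem 3.2]{KPV1}: if $E=(UU^-)^N$ for each subsystem spanned by two adjacent simple roots, then the same holds for $\Phi$.

\begin{Lem}\label{L2}
Let $\rk\Phi=2$. Let $P=\prod R_k$ and $I=\prod I_k$, where $I_k$ is an ideal of a finitely generated ring $R_k$ of dimension $\le1$. Then
$$G(P,I)=E(P,I)\,\varphi\big(\SL_2(P,I)\big).$$
\end{Lem}

\begin{proof}
A ring $D$ has absolute stable rank $\le2$ if, for all $r_1,r_2,r_3$, there are $t_1,t_2$ such that $(r_1+t_1r_3,\,r_2+t_2r_3,\,1+hr_3)$ is unimodular for every $h$. This holds for Noetherian rings of dimension $\le1$, and it implies $G(D)=E(D)\varphi(\SL_2(D))$ in rank two. These are results of Stein \cite[\S\S\,1, 2, 4]{St78}, see also \cite{KPV1}.

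The condition passes to direct products, so it holds for the double $D$ of $P$ along $I$. For $g\in G(P,I)$, write $(g,1)=(\varepsilon_1,\varepsilon_2)(\varphi(M_1),\varphi(M_2))$ accordingly. Then $g=\varepsilon_1\varepsilon_2^{-1}\varphi(M_2^{-1}M_1)$, and \eqref{double} applies.
\end{proof}

\subsection{$K_2$ of local rings}
Let $K_2(\Phi,R)$ be the kernel of the map $\St(\Phi,R)\to E(\Phi,R)$ from the Steinberg group. For units $u,v$, the Steinberg symbol $\{u,v\}=h_\alpha(uv)h_\alpha(u)^{-1}h_\alpha(v)^{-1}$ is a word of 18 letters. For a field $F$, Matsumoto's theorem \cite{Mat} gives a natural homomorphism $K_2(\Phi,F)\to K_2(F)$ that sends $\{u,v\}$ to $\{u,v\}$.

\begin{Lem}[{Stein \cite[\S\,2]{St73}}]\label{L3}
Let $B$ be a local ring. Then $K_2(\Phi,B)$ is generated by the symbols $\{u,v\}$. For a proper ideal $\qq$, the kernel of the surjection $K_2(\Phi,B)\to K_2(\Phi,B/\qq)$ is generated by the symbols with one argument in $1+\qq$.
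\end{Lem}

We need a quantitative form of the first assertion.

\begin{Lem}\label{L4}
There is a constant $c_1=c_1(\Phi)$ with the following property. If $B$ is local and a word of $N$ letters in $\St(\Phi,B)$ lies in $K_2(\Phi,B)$, then it is a product of at most $c_1N$ symbols and their inverses.
\end{Lem}

\begin{proof}
First let $N\le4|\Phi|+1$. If there were no bound, we could find such words over local rings $B_k$, all with the same sequence of roots, the $k$-th requiring more than $k$ symbols. They define an element of $K_2(\Phi,B)$, where $B$ is a non-principal ultraproduct of the $B_k$. Since $B$ is local, this element is a finite product of symbols and their inverses. That equality follows from finitely many Steinberg relations, so it holds over infinitely many $B_k$, a contradiction.

For a general word $x_1\cdots x_N$, use Lemma~\ref{L1}(a) to choose words $s_j$ of at most $2|\Phi|$ letters with the same image in $G(B)$ as $x_1\cdots x_j$. Take $s_0=s_N=1$. Then $x_1\cdots x_N=\prod_j s_{j-1}x_js_j^{-1}$, and the first case applies to each factor.
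\end{proof}

\subsection{Rings of arithmetic type}
A Dedekind ring of arithmetic type is the ring $\OO$ of $S$-integers in a global field $K$, where $S$ is a finite non-empty set of places containing the archimedean ones. Call $\OO$ \emph{imaginary} if all places in $S$ are complex. Let $m_K$ be the number of roots of unity in $K$, and let $(b/a)$ be the power residue symbol of degree $m_K$.

\begin{Lem}[{Bass--Milnor--Serre \cite{BMS}, Matsumoto \cite{Mat}}]\label{L5}
One has $G(\OO)=E(\OO)$, and $G(\OO,\ff)/E(\OO,\ff)$ is finite cyclic for each ideal $\ff\ne0$. If $\OO$ is imaginary and $\ff\subseteq m_K^3\OO$, this quotient is isomorphic to $\mu_{m_K}$. The isomorphism sends $\varphi(M)$ to $(b/a)$, where $(a,b)$ is the first row of $M\in\SL_2(\OO,\ff)$.
\end{Lem}

For the standard properties of norm residue symbols see \cite[Appendix]{BMS} and \cite[Chapter XIV]{Serre}. In particular, for a prime $\mathfrak P$ over $p$, the symbols of pairs of local units generate exactly the $p$-primary part of $\mu_{m_K}$ \cite[(A.16), (A.17)]{BMS}.

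\section{Reciprocity laws and lengths}

By a \emph{reciprocity law} on a ring $R$ we mean an ideal $\qq$ such that $B=R/\qq$ is a finite product of local rings $B_j$, together with homomorphisms $\sigma_j\colon K_2(\Phi,B_j)\to Z$ to an abelian group, subject to two conditions:
\begin{itemize}
\item $\sigma_j\{u,v\}$ is multiplicative in each argument;
\item $\prod_j\sigma_j$ is trivial on the image of $K_2(\Phi,R)$.
\end{itemize}
Its \emph{symbols} are the elements $\sigma(u,v)=\prod_j\sigma_j\{u_j,v_j\}$, where $u,v\in B^*$.

Let $g\in E(R)\cap G(R,\qq)$. A lift $\tilde g\in\St(\Phi,R)$ maps into each $K_2(\Phi,B_j)$. By the second condition,
$$\kappa(g)=\prod_j\sigma_j(\tilde g)$$
does not depend on the lift.

\begin{Lem}\label{L6}
The map $\kappa$ is a homomorphism, trivial on $E(R,\qq)$. Moreover:

{\rm(a)} $\kappa(g)$ is a product of at most $c_1\ell(g)$ symbols.

{\rm(b)} Every symbol equals $\kappa(h)$ for some $h$ with $\ell(h)\le18$. If $\ff\subseteq\qq$ is an ideal of finite index in $R$, one can take $h\in G(R,\ff)$.

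{\rm(c)} Every product of symbols is a product of at most $c_1w(\Phi,R)$ symbols.
\end{Lem}

\begin{proof}
The map is clearly multiplicative. A conjugate of $x_\beta(\xi)$ with $\xi\in\qq$ has a lift that becomes trivial in every $\St(\Phi,B_j)$.

For (a), lift a shortest word for $g$ and apply Lemma~\ref{L4} over each $B_j$. The inverse of a symbol is a symbol. One symbol from each $B_j$ can be assembled into a single symbol, since $B^*=\prod B_j^*$.

For (b), lift the 18 letters of $\{u,v\}$ from $B$ to $R$. Given $\ff$, first lift $u$ and $v$ to units of the finite ring $R/\ff$, and form the word there.

By (b), every product of symbols is a value of $\kappa$. So (c) follows from (a).
\end{proof}

\begin{Lem}\label{L7}
Let $R\to\OO_i$ be a family, possibly infinite, of homomorphisms to rings of integers of totally imaginary fields $K_i$. Suppose that $\mu_{m_i}\subset K_i$, and let $m\ge1$ be a common multiple of the $m_i$. Assume that only finitely many primes $\mm_j$ of $R$ contain $m$, and that they are maximal. Then $R$ has a reciprocity law with $\qq=m^3R$, $Z=\prod_i\mu_{m_i}$ and
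$$\sigma(u,v)=\Big(\prod_{\mathfrak P\mid m}(u,v)_{\mathfrak P}\Big)_i,$$
where the $i$-th component uses the symbols of degree $m_i$ of $K_i$.
\end{Lem}

\begin{proof}
We have $B_j=R_{\mm_j}/m^3R_{\mm_j}$. Each prime $\mathfrak P\mid m$ of $K_i$ lies over some $\mm_j$, and gives a homomorphism
$$K_2(\Phi,R_{\mm_j})\to K_2(K_{i,\mathfrak P})\to\mu_{m_i}.$$
Local units congruent to 1 modulo $m^3$ are $m$-th powers. So, by Lemma~\ref{L3}, this homomorphism factors through $K_2(\Phi,B_j)$. Define the $i$-th component of $\sigma_j$ as the product of these maps over all $\mathfrak P$ lying over $\mm_j$.

Now take the image in $K_2(K_i)$ of an element of $K_2(\Phi,R)$. Its norm residue symbols at the infinite places are trivial, because these places are complex. At a prime not dividing $m$ it is a product of symbols of units, by Lemma~\ref{L3}, so the norm residue symbol is trivial there too. By Hilbert reciprocity, the product over the primes dividing $m$ is 1.
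\end{proof}

\section{Mennicke symbols and multiplicative orders}

In this section $\rk\Phi=2$. An \emph{elementary move} on a pair $(a,b)$ adds a multiple of one entry to the other. For a unimodular pair over a ring $P$, let $s(a,b)$ be the class of $\varphi(M)$ in $G(P)/E(P)$, where $M\in\SL_2(P)$ has first row $(a,b)$. This class is independent of $M$ and invariant under elementary moves. Put
$$\ms(a,b)=\begin{cases}s(a,b)&\text{for }\Phi=\rA_2,\rG_2,\\ s(a,b^2)&\text{for }\Phi=\rC_2.\end{cases}$$
The next lemma goes back to Mennicke and to \cite[\S\,13]{BMS}. We need it over arbitrary rings.

\begin{Lem}\label{L8}
The function $\ms$ is invariant under elementary moves, symmetric, and multiplicative in each argument. It is trivial when an argument is a unit.
\end{Lem}

\begin{proof}
It suffices to prove invariance, and multiplicativity in the second argument. Indeed, a pair with a unit entry can be moved to $(1,0)$, and $(a,b)$ can be moved to $(b,-a)$.

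For $\rA_2$ and $\rG_2$ the root $\alpha$ lies in a subsystem $\rA_2$. The claim is then Mennicke's identity in $\SL_3(P)/E_3(P)$, see \cite[\S\,VI.3]{Lam}.

For $\rC_2$, write symplectic matrices in $2\times2$ blocks. The upper half of such a matrix determines its class modulo $E(P)$. Let $ad-be=1$, and put
$$A=\mat d{-e}{-b}a,\qquad H(A)=\mat A00{{}^tA^{-1}}.$$
The product of the class of $H(A)$ with $s(a,c)$ is represented by the upper half
$$\left(\mat{ad}{-e}{-ab}a\ \ \mat{cd}0{-bc}0\right).$$
Multiply on the right by $H(\varepsilon)$, where $\varepsilon=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$. This gives
$$\left(\mat100a\ \ \mat{acd^2}{-bcd}{-abcd}{b^2c}\right).$$
Next add to the second block the first block times the symmetric matrix $\left(\begin{smallmatrix}-acd^2&bcd\\bcd&0\end{smallmatrix}\right)$. The second block becomes $\operatorname{diag}(0,b^2c)$. After conjugation by a Weyl element, the result represents $s(a,b^2c)$.

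Taking $c=1$ shows that $\ms(a,b)$ is the class of $H(A)$, which proves invariance. Taking $c$ to be a square proves multiplicativity.
\end{proof}

The following is a form of the Carter--Keller device \cite{CK}. Its point is that the exponents need not be bounded.

\begin{Lem}\label{L9}
Let $P=\prod R_k$, let $N=(N_k)$ be a sequence of positive integers, and write $a^N=(a_k^{N_k})$. If $(a,b)$ is unimodular over $P$ and $b'\equiv b\pmod a$, then $\ms(a^N,b)=\ms(a^N,b')$.
\end{Lem}

\begin{proof}
Choose $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(P)$. The Cayley--Hamilton theorem in each factor gives $x,y\in P$ with $M^N=x+yM$. Put $f=x+ya$. As $M$ is triangular modulo $b$ and modulo $c$, we have $f\equiv a^N$ modulo each of $b$ and $c$. From $\det M^N=1$ we get $y^2bc\equiv-1\pmod f$ and $x^2\equiv1\pmod y$. Hence
$$1=\ms(f,y^2bc)=\ms(x^2,y)\ms(f,b)\ms(f,c)=\ms(a^N,b)\ms(a^N,c).$$
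The same $c$ can be used for $b'$, and the lemma follows.
\end{proof}

We now come to the arithmetic step.

\begin{Lem}\label{L10}
Let $\OO$ be of arithmetic type, let $\ff$ be a non-zero proper ideal, and let $a,b\in1+\ff$ be coprime. If $\OO$ is imaginary, assume that $\ff\subseteq m_K^3\OO$ and $(a/b)=1$. Then for every $n\ge1$ there are non-zero
$$a'\equiv a\pmod{b\ff},\qquad b'\equiv b\pmod{a'\ff}$$
such that the order of $a'$ in $(\OO/b'\OO)^*$ is prime to $n$.
\end{Lem}

\begin{proof}
Write $m=m_K$. The element $b'$ will be prime, so in characteristic $p$ we may assume $p\nmid n$.

By Dirichlet's theorem \cite[(A.10)]{BMS}, choose a prime element $a'\equiv a\pmod{b\ff}$ not dividing $mn$. If $\OO$ is not imaginary, fix a non-complex place $v\in S$. The same theorem lets us require that, modulo $m$-th powers in $K_v^*$, the element $a'$ is a uniformiser if $v$ is finite, and is $-1$ if $v$ is real.

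Let $K'=K(\sqrt[m]{a'})$. Let $H$ be the ray class field of $\OO$ modulo $a'\ff$, so that all places of $S$ split completely in $H$. We claim that some $\tau_0\in\operatorname{Gal}(HK'/K)$ is trivial on $K'$ and restricts on $H$ to the Artin symbol of $b\OO$.
\begin{itemize}
\item If $\OO$ is imaginary, take the Artin symbol of $b\OO$ in $HK'$. It is trivial on $K'$ because $(a'/b)=(a/b)=1$.
\item Otherwise $K'/K$ has local degree $m$ at $v$, while $v$ splits in $H$. So $H\cap K'=K$, and the two restrictions can be prescribed independently.
\end{itemize}

The extensions of $\tau_0$ to the maximal abelian extension $K^{\rm ab}$ form a set of positive Haar measure. For a prime $l\mid n$, the $l$-adic cyclotomic character $\chi_l$ has infinite image, so its kernel has measure zero. Hence there are an extension $\tau$ of $\tau_0$ and an integer $k$ such that
$$\chi_l(\tau)\not\equiv1\pmod{l^k}\quad\text{for all primes }l\mid n.$$

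Put $N=mn^k$ and choose $\theta$ with $\theta^N=a'$. By Kummer theory, the minimal polynomial of $\theta$ over $K^{\rm ab}$ is $X^e-\theta^e$ for some $e\mid N$. Put $d=N/e$. The field $K(\theta^e)$ is abelian over $K$ and is generated by a root of the Eisenstein polynomial $X^d-a'$. So it contains $\mu_d$, and it is totally ramified at $a'$. But $K(\mu_d)$ is unramified at $a'$. Therefore $\mu_d\subset K$, so $d\mid m$ and $\theta^e\in K'$. Thus $\tau$ fixes $\theta^e$, and it extends to an automorphism of $K^{\rm ab}(\theta)$ fixing $\theta$.

By Chebotarev's theorem there is a prime $\mathfrak r\nmid a'N\ff$ of $\OO$ having $\tau$ as a Frobenius element in $H(\mu_N,\theta)$. The restriction to $H$ shows that $\mathfrak r=b'\OO$ with $b'\equiv b\pmod{a'\ff}$. Since $\tau$ fixes $\theta$, the residue of $a'$ is an $N$-th power in $(\OO/\mathfrak r)^*$. For each prime $l\mid n$, the order of this group is not divisible by $l^k$, whereas $l^k\mid N$. Hence the order of $a'$ is prime to $l$.
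\end{proof}

\section{Proof of Theorem~\ref{T2}}

Apply Lemma~\ref{L7} to $\bar R$ and the fields $K_1,\ldots,K_t$. Pulling back, we obtain a reciprocity law on $R$, in which $\qq$ is the preimage of $m^3\bar R$. Its symbols are those of the introduction. Lemma~\ref{L6}(c) gives $\lambda(R)\le c_1w(\Phi,R)$, which is the lower bound.

\subsection{Reductions}
For the upper bound, Lemma~\ref{L1}(b),(c) lets us assume that $\rk\Phi=2$ and that $R$ is reduced. The zero-dimensional components of $R$ form a finite direct factor, which adds at most $2|\Phi|$ to the width. We discard it. These changes do not affect $\lambda(R)$.

The normalisation of $R$ is now a finite $R$-module, and is a product $\tilde R=\prod\OO_i$ of rings of arithmetic type. Its imaginary factors are the rings of integers $\OO_1,\ldots,\OO_t$ of $K_1,\ldots,K_t$. Let $\prod\mathfrak c_i$ be the conductor. Choose non-zero proper ideals $\ff_i\subseteq\mathfrak c_i$ of $\OO_i$, with $\ff_i\subseteq m^3\mathfrak c_i$ for $i\le t$. Then $\ff=\prod\ff_i$ is an ideal of finite index in both $R$ and $\tilde R$, and $\ff\subseteq\qq$.

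It suffices to find an absolute constant $L$ such that
\begin{equation}\label{goal}
g\in E(R)\cap G(R,\ff),\quad\kappa(g)=1\quad\Longrightarrow\quad\ell(g)\le L.
\end{equation}
Indeed, Lemma~\ref{L1}(a) for $R/\ff$ moves any element of $E(R)$ into $G(R,\ff)$ with $2|\Phi|$ letters. The value of $\kappa$ on the result is a product of at most $\lambda(R)$ symbols. By Lemma~\ref{L6}(b), it can be cancelled inside $G(R,\ff)$ with $18\lambda(R)$ more letters. So \eqref{goal} gives
$$w(\Phi,R)\le2|\Phi|+18\lambda(R)+L.$$

\subsection{Good pairs}
Call a unimodular pair $(a,b)$ over $R$ \emph{good} if $a,b\in1+\ff$ and $(b/a)=1$ in each of $\OO_1,\ldots,\OO_t$. By the power reciprocity law, $(b/a)=(a/b)$ for such $a,b$. So this condition is symmetric, and is preserved by elementary moves with parameter in $\ff$.

For $b\in1+\ff$ we have $R/bR=\tilde R/b\tilde R$. Surjectivity follows from $\ff+b\tilde R=\tilde R$. For injectivity, if $r\in\tilde R$ and $br\in R$, then $r=br+(1-b)r\in R$. Thus Lemma~\ref{L10}, applied in each $\OO_i$ with the same $n$, gives the following statement.

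\smallskip
$(*)$ \emph{For a good pair $(a,b)$ and $n\ge1$, there are $a'\equiv a\pmod{b\ff}$ and $b'\equiv b\pmod{a'\ff}$ such that the order of $a'$ in $(R/b'R)^*$ is prime to $n$.}
\smallskip

Next we relate $\kappa$ to good pairs. For $i\le t$, the $i$-th component of $\kappa(g)$ is $\kappa_i(g_i)$. Here $g_i$ is the image of $g$ in $G(\OO_i)$, and $\kappa_i$ comes from Lemma~\ref{L7} applied to $\OO_i$ itself, with the same $m$. The map $\kappa_i$ is trivial on $E(\OO_i,\ff_i)$. It sends $G(\OO_i,\ff_i)$ onto $\mu_{m_i}$, by Lemma~\ref{L6}(b) and the remark after Lemma~\ref{L5}. Comparing orders with Lemma~\ref{L5}, we see that its kernel on $G(\OO_i,\ff_i)$ is exactly $E(\OO_i,\ff_i)$. The formula in that lemma now gives:

\smallskip
$(**)$ \emph{If $M\in\SL_2(R,\ff)$ has first row $(a,b_0)$, and $\varphi(M)\in E(R)$ with $\kappa(\varphi(M))=1$, then $(a,a+b_0)$ is good.}

\subsection{Proof of \eqref{goal}}
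Suppose that no $L$ exists. Then for some $\Phi$ of rank two there are $R_k,\ff_k,g_k$ satisfying the hypothesis of \eqref{goal}, with $\ell(g_k)\to\infty$. From now on the index $k$ numbers these rings. Put $P=\prod R_k$, $I=\prod\ff_k$ and $g=(g_k)$. We obtain a contradiction by showing that $g\in E(P)$.

By Lemma~\ref{L2}, $g=\varepsilon\varphi(M)$ with $\varepsilon\in E(P,I)$ and $M\in\SL_2(P,I)$. Statement $(**)$ applies to each $M_k$. So the class of $g$ is $s(a,b)$, for a pair that is good in every factor.

If $\Phi=\rC_2$, apply $(*)$ with $n=2$ and with the entries interchanged. We may then assume that $b_k$ has odd order $2j_k-1$ modulo $a_k$. Put $e=(b_k^{j_k})$. The pair $(a,e)$ is good in every factor and $e^2\equiv b\pmod a$, so $s(a,b)=\ms(a,e)$. In all three types it therefore remains to prove $\ms(a,b)=1$ for pairs that are good in every factor.

Let $n_k$ be the exponent of the finite group $(R_k/b_kR_k)^*$. By $(*)$, choose $a'_k,b'_k$ such that the order $n'_k$ of $a'_k$ modulo $b'_k$ is prime to $n_k$. Then $\ms(a,b)=\ms(a',b')$. Choose $N_k\ge1$ with $n_k\mid N_k$ and $n_k'\mid N_k+1$. We have $(a')^N\equiv1\pmod b$ and $(a')^{N+1}\equiv1\pmod{b'}$. By Lemmas~\ref{L8} and~\ref{L9},
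$$1=\ms\big((a')^{N+1},b'\big)=\ms(a',b')\ms\big((a')^N,b\big)=\ms(a',b').$$
Thus $g\in E(P)$, and Theorem~\ref{T2} is proved. \qed

\section{Proof of Theorem~\ref{T3} and some corollaries}

Use the reciprocity law of \S\,4 with $\Phi=\rA_2$. If $B_j$ has residue characteristic $p$, the image of $\sigma_j$ is a $p$-group.

\subsection{The bound $\lambda(R)\le t$}
The $p$-primary part of the group generated by the symbols has rank $\le t$. So it is generated by the $p$-parts of $t$ symbols. A power of a symbol is a symbol, and hence each of its elements is a product of the $p$-parts of $t$ symbols. The $p$-part of $\sigma(u,v)$ depends only on the components of $u,v$ in residue characteristic $p$. The choices for different $p$ can therefore be made simultaneously.

\subsection{The bound $\lambda(R)\le d+1$}
Estimates of this kind for $K_2$ of finite rings were used by Kassabov and Nikolov \cite{KN}. It suffices to treat one finite local ring $B_j$. Its maximal ideal $\mm$ has generators $\xi_0,\ldots,\xi_d$, because maximal ideals of a polynomial ring in $d$ variables over $\Z$ have $d+1$ generators.

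When $1-ab$ is a unit, write $\langle a,b\rangle$ for the image of the Dennis--Stein symbol under $\sigma_j$. As $\sigma_j$ is computed in stable $K_2$, we have the relations \cite[III.5.11]{Wei}
\begin{gather*}
\langle a,b\rangle=\langle b,a\rangle^{-1},\qquad
\langle a,b\rangle\langle a,c\rangle=\langle a,b+c-abc\rangle,\\
\langle a,bc\rangle=\langle ab,c\rangle\langle ac,b\rangle,\qquad
\langle u,b\rangle=\sigma_j\{u,1-ub\}\quad(u\in B_j^*).
\end{gather*}
Units $\omega$ of order prime to $p$ give trivial symbols. So the image of $\sigma_j$ is generated by the $\langle a,b\rangle$ with $b\in\mm$.

For fixed $a$, the operation $b+c-abc$ makes $\mm$ a group. Filtering by powers of $\mm$ shows that it is generated by the products of units $\omega$ with monomials of positive degree in the $\xi_i$. By the third relation, the image of $\sigma_j$ is then generated by the elements $\langle a,\xi_i\rangle$.

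For fixed $i$, these elements form a subgroup, by the first two relations. Each of them is a single symbol. This is clear if $a$ is a unit. If $a\in\mm$, then
$$\langle a,\xi_i\rangle=\langle1,\xi_i\rangle\langle a,\xi_i\rangle=\langle1+a-a\xi_i,\xi_i\rangle,$$
and the first entry is now a unit. Thus $d+1$ symbols suffice.

\subsection{Group rings}
Let $A=(\Z/p)^r$ and $R=\Z[A]$. The upper bound has just been proved. Let $\zeta$ be a primitive $p$-th root of unity, and put $\pi=\zeta-1$. The imaginary components of $R$ are given by the characters $g\mapsto\zeta^{y(g)}$, where $y$ runs over representatives of the lines in $\operatorname{Hom}(A,\F_p)$. Here $m_i=2p$. Squaring the symbols leaves the norm residue symbols of degree $p$ at $\pi$, and it suffices to prove the lower bound for these. By the Chinese remainder theorem we may ignore invertibility modulo 2.

Two classical facts are needed. First, units congruent to 1 modulo $\pi^p$ pair trivially with all units. Second, $\zeta_0=(\zeta,1+\pi^{p-1})_\pi\neq1$.

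For $g_1,\ldots,g_p\in A$, take $u=g_1$ and $v=1+(g_2-1)\cdots(g_p-1)$. In the component $y$,
$$v\equiv(1+\pi^{p-1})^{y(g_2)\cdots y(g_p)}\pmod{\pi^p},$$
so the symbol there is $\zeta_0^{y(g_1)\cdots y(g_p)}$. Products of symbols therefore realise all forms of degree $p$ in $y$, as in \cite{ADOS}. A non-zero form of degree $p$ cannot vanish on all of $\F_p^r$. So the symbols generate a group of order at least $p^{\nu r/p}$, where
$$\nu=\binom{r+p-1}{p-1},\qquad\frac{\nu r}p=\binom{r+p-1}p.$$

On the other hand, let $\mathfrak a$ be the augmentation ideal. The ideal $\mathfrak a^p+p\mathfrak a+p^2R$ has index at most $p^{\nu+1}$, and it maps into $(\pi^p)$ in each imaginary component. So there are at most $p^{2\nu+2}\le p^{3\nu}$ symbols. Hence $3\nu\lambda(R)\ge\nu r/p$. This proves Theorem~\ref{T3}. \qed

\subsection{Corollaries}

\begin{Cor}\label{C1}
Let $R$ be finitely generated, with $\dim R\le1$. Then $w(\Phi,R)\le3C|\Phi|$ if $R$ is a domain, or has positive characteristic, or is a quotient of $\Z[x]$. The same bound holds for every subring of\/ $\overline\Q$.
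\end{Cor}

\begin{proof}
In the three cases we have $t\le1$, $t=0$ and $d=1$, respectively. A subring of $\overline\Q$ is a directed union of rings of the first kind.
\end{proof}

\begin{Cor}\label{C2}
There is a constant $L'(\Phi)$ such that, for every ideal $I$ of a finitely generated domain $R$ of dimension $\le1$, each element of $E(\Phi,R,I)$ is a product of at most $L'(\Phi)$ generators $z_\beta(\xi,\eta)$, where $\xi\in I$ and $\eta\in R$.
\end{Cor}

\begin{proof}
Take any sequence $g_k\in E(R_k,I_k)$. The double $D_k$ has at most two minimal primes. So the elements $(g_k,1)\in E(D_k)$ have bounded length, by Theorems~\ref{T2} and~\ref{T3}. By \eqref{double}, $(g_k)\in E(\prod R_k,\prod I_k)$. Hence $(g_k)$ is a finite product of generators $z_\beta$ over $\prod R_k$, and their number bounds all the $g_k$ at once.
\end{proof}

We can now bound the width of the whole mixed commutator subgroup in the generators of \cite{HVZ}.

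\begin{Cor}\label{C3}
Let $I,J$ be ideals of a Dedekind ring $R$ of arithmetic type. For $\Phi=\rC_2,\rG_2$, assume that $R$ has no residue field $\F_2$. For $\Phi=\rC_l$, assume that $c\in c^2R+2cR$ for all $c\in R$. Then every element of $[E(\Phi,R,I),E(\Phi,R,J)]$ is a product of one commutator $[x_\alpha(\xi),x_{-\alpha}(\zeta)]$ and at most $2L'(\Phi)$ elements $z_\beta(\xi\zeta,\eta)$, with $\xi\in I$, $\zeta\in J$ and $\eta\in R$ in each factor.
\end{Cor}

\begin{proof}
Assume $IJ\ne0$. By \cite[Theorem 4]{HVZ}, the mixed commutator subgroup lies between $E(R,IJ)$ and $G(R,IJ)$. So its quotient $Q$ by $E(R,IJ)$ is cyclic of finite order $n$, by Lemma~\ref{L5}. Vavilov and Zhang \cite[Theorems 1 and 3]{VZ} proved that the classes $y(\xi,\zeta)$ of $[x_\alpha(\xi),x_{-\alpha}(\zeta)]$ generate $Q$ and are additive in each argument.

For each prime $p\mid n$, choose $y(\xi_p,\zeta_p)$ whose $p$-part generates that of $Q$. Let $e_p\in\Z$ represent the corresponding idempotent of $\Z/n$. Then $y(\sum e_p\xi_p,\sum e_p\zeta_p)$ generates $Q$, so every element of $Q$ is a single $y(\xi,\zeta)$.

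Now apply Corollary~\ref{C2} to $IJ$. Since $I$ has two generators, each element of $IJ$ is a sum of two products $\xi\zeta$, and $z_\beta$ is additive in its first argument.
\end{proof}

\section{Proof of Theorem~\ref{T4}}

The ring $\Z[A]$ maps onto $\Z[(\Z/p)^r]$ for every $r$, and width does not increase on passing to a quotient. So this case follows from Theorems~\ref{T2} and~\ref{T3}.

For each of the other two rings we construct a reciprocity law, and attach matrices additively to products of symbols. A single symbol will give a matrix of rank $\le2$, while products of symbols will give matrices of arbitrarily large rank. Lemma~\ref{L6}(c) then shows that the width is infinite.

\subsection{The subring of $\Z[x]$}
Let $R=\Z[2x^{5^i}:i\ge0]$. Since $(2x^{5^i})^5=16\cdot2x^{5^{i+1}}$, all the generators are nilpotent modulo $2R$. So exactly one prime of $R$ contains 2, and it is maximal. Apply Lemma~\ref{L7}, with $m$ and all $m_i$ equal to 2, to the homomorphisms
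$$R\to\Z[\zeta_n],\qquad x\mapsto\zeta_n,\qquad n=3,5,7,9,\ldots,$$
where $\zeta_n$ is a primitive $n$-th root of unity.

Units of $R/8R$ are represented by elements $1+2f$, where $f\in\Z[x]$ and the reduction $\bar f\in\F_2[x]$ lies in the span of $1,x,x^5,x^{25},\ldots$. Hasse's formula for the quadratic symbols over 2 \cite{Hasse} reads
$$\prod_{\mathfrak P\mid2}(1+2a,1+2b)_{\mathfrak P}=(-1)^{\Tr(ab)},\qquad a,b\in\Z[\zeta_n].$$
So, in additive notation, the symbol of $1+2f$ and $1+2h$ is $T(\bar f\bar h)$, where
$$T\colon\F_2[x]\to\prod_n\F_2,\qquad T(x^k)=\big(\Tr_{\Q(\zeta_n)/\Q}\zeta_n^k\bmod2\big)_n.$$

We have $T(1)=0$, since the fields have even degree. Also $T(x^{2k})=T(x^k)$, since $\zeta_n^2$ is conjugate to $\zeta_n$. We claim that the vectors $e_k=T(x^k)$, for odd $k\ge1$, are linearly independent. For odd $n$,
$$\sum_{d\mid n,\ d>1}\Tr\zeta_d^k=\sum_{z^n=1,\ z\ne1}z^k,$$
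and this integer is odd exactly when $n\nmid k$. Suppose that $\sum_{k\in X}e_k=0$ for a finite non-empty set $X$ of odd integers. Then, for every odd $n$, an even number of elements of $X$ are not divisible by $n$. Taking $n>\max X$ shows that $|X|$ is even. Taking $n=\max X$ shows that $|X|-1$ is even, a contradiction.

Now $T(x^{5^i})=e_{5^i}$ and $T(x^{5^i+5^j})=e_{(5^i+5^j)/2}$. The odd number $(5^i+5^j)/2$ determines the unordered pair $i,j$. To a vector in the span of the $e_k$, attach the matrix whose $(i,j)$ entry, for $i$ even and $j$ odd, is its coefficient at $e_{(5^i+5^j)/2}$.

For a symbol this entry is $f_ih_j+h_if_j$, where $f_i,h_i$ are the coefficients of $x^{5^i}$ in $\bar f,\bar h$. So its matrix has rank $\le2$. The symbol of $1+2x^{5^i}$ and $1+2x^{5^j}$ gives the matrix unit in position $(i,j)$. Hence products of symbols have unbounded rank.

\subsection{The subalgebra of $k[x,y]$}
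Put $a_i=q^{2i}$ and $b_i=q^{2i+1}+1$. Let $\mm$ be the maximal ideal of $R$ generated by the $x^{a_i}y$ and $x^{b_i}y$. We construct a reciprocity law with $\qq=\mm^2$.

In $k[x][[y]]$, units of $R_\mm$ have the form
$$u=u_0(1+fy+\cdots),\qquad v=v_0(1+hy+\cdots),$$
where $u_0,v_0\in k^*$, and $f,h$ lie in the span of the $x^{a_i}$ and $x^{b_i}$. Then
$$\frac{du}u\wedge\frac{dv}v=\big((f'h-fh')\,y+O(y^2)\big)\,dx\wedge dy.$$
Compose $K_2(\Phi,R_\mm)\to K_2(k(x,y))$ with the map $d\log$ to $\Omega^2_{k(x,y)/k}$, and take the coefficient of $y\,dx\wedge dy$. By Lemma~\ref{L3} this gives a homomorphism
$$\sigma\colon K_2(\Phi,R/\mm^2)\to k[x],\qquad\sigma\{u,v\}=f'h-fh'.$$

An element coming from $K_2(\Phi,R)$ has trivial tame symbol at every prime of $k(y)[x]$, again by Lemma~\ref{L3}. By Milnor's exact sequence \cite[Theorem 2.3]{Mil}, it comes from $K_2(k(y))$. So its $d\log$ vanishes, and $\sigma$ is a reciprocity law.

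Reduction modulo $q$ and expansion in base $q$ show that $a_i+b_j$ has no other expression as a sum of two of the exponents. So the coefficient of $x^{a_i+b_j-1}$ in $f'h-fh'$ is
$$(a_i-b_j)(f_{a_i}h_{b_j}-h_{a_i}f_{b_j}),$$
where $f_a$ denotes the coefficient of $x^a$ in $f$. Moreover, $a_i-b_j\ne0$ in $k$. Take these coefficients, divided by $a_i-b_j$, as the matrix entries. Again a symbol has rank $\le2$, and every matrix unit occurs. Theorem~\ref{T4} is proved. \qed

\section{Final remarks}

$\bullet$ Let $\Phi\ne\rC_2,\rG_2$. By the Chevalley commutator formula, each $x_\beta(\xi)$ is a product of at most two commutators in $E(\Phi,R)$. By Stepanov's theorem \cite{Step}, each commutator has length bounded in terms of $\Phi$. So commutator width and $w(\Phi,R)$ agree up to factors depending on $\Phi$. For instance, the perfect groups $E(3,\Z[(\Z/3)^r])$ have commutator width of order $r$. The perfect subgroup $E(3,\Z[2x,2x^5,\ldots])$ of $\SL(3,\Z[x])$ has infinite commutator width.

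\smallskip
$\bullet$ Each ring in Theorem~\ref{T4} is the directed union of its finitely generated subrings, so their widths have no finite upper bound. The first ring, and the third with $k=\F_p$, give the failure of uniformity in dimension two stated in the introduction.

\smallskip
$\bullet$ The rings of Theorem~\ref{T4} are not themselves finitely generated, and the method does not decide van der Kallen's original question. The bound $\lambda\le d+1$ shows that our invariant becomes large only when the number of generators does. We now know that $\Z[x]$ has a subring of infinite width, while all its proper quotient rings obey one uniform bound.

\begin{Prob}[van der Kallen]
Is $w(\rA_2,\Z[x])$ finite?
\end{Prob}

$\bullet$ Theorem~\ref{T2} determines the order of growth for a fixed root system. The joint dependence on $\Phi$ and $R$ is not determined here.

\begin{Prob}
For finitely generated rings of dimension one, is $w(\Phi,R)$ comparable to $|\Phi|+\lambda(R)$, with absolute constants?
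\end{Prob}

\begin{thebibliography}{99}

\bibitem{ADOS} R.~C.~Alperin, R.~K.~Dennis, R.~Oliver, M.~R.~Stein, \emph{$SK_1$ of finite abelian groups. II}, Invent. Math. \textbf{87} (1987), 253--302.

\bibitem{BMS} H.~Bass, J.~Milnor, J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\ge3)$ and $\mathrm{Sp}_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem{CK} D.~Carter, G.~Keller, \emph{Bounded elementary generation of $\SL_n(\OO)$}, Amer. J. Math. \textbf{105} (1983), 673--687.

\bibitem{Gv} P.~Gvozdevsky, \emph{Width of $\SL(n,\OO_S,I)$}, arXiv:2206.11101.

\bibitem{Hasse} H.~Hasse, \emph{Bericht \"uber neuere Untersuchungen und Probleme aus der Theorie der algebraischen Zahlk\"orper. Teil II: Reziprozit\"atsgesetz}, Teubner, 1930.

\bibitem{HVZ} R.~Hazrat, N.~Vavilov, Z.~Zhang, \emph{Generation of relative commutator subgroups in Chevalley groups}, arXiv:1212.5432.

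\bibitem{vdK} W.~van der Kallen, \emph{$\SL_3(\mathbb C[X])$ does not have bounded word length}, Lecture Notes in Math. \textbf{966}, Springer, 1982, 357--361.

\bibitem{KN} M.~Kassabov, N.~Nikolov, \emph{Universal lattices and property $\tau$}, Invent. Math. \textbf{165} (2006), 209--224.

\bibitem{KPV1} B.~Kunyavski\u\i, E.~Plotkin, N.~Vavilov, \emph{Bounded generation and commutator width of Chevalley groups: function case}, arXiv:2204.10951.

\bibitem{KPV2} B.~Kunyavski\u\i, E.~Plotkin, N.~Vavilov, \emph{Uniform bounded elementary generation of Chevalley groups}, arXiv:2307.15756.

\bibitem{Lam} T.~Y.~Lam, \emph{Serre's problem on projective modules}, Springer, 2006.

\bibitem{Mat} H.~Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 1--62.

\bibitem{Mil} J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

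\bibitem{MRS} A.~V.~Morgan, A.~S.~Rapinchuk, B.~Sury, \emph{Bounded generation of $\SL_2$ over rings of $S$-integers with infinitely many units}, Algebra Number Theory \textbf{12} (2018), 1949--1974.

\bibitem{Mor} D.~W.~Morris, \emph{Bounded generation of $\SL(n,A)$ (after D.~Carter, G.~Keller, and E.~Paige)}, New York J. Math. \textbf{13} (2007), 383--421.

\bibitem{Serre} J.-P.~Serre, \emph{Local fields}, Springer, 1979.

\bibitem{SS} S.~Sinchuk, A.~Smolensky, \emph{Decompositions of congruence subgroups of Chevalley groups}, Internat. J. Algebra Comput. \textbf{28} (2018), 935--958.

\bibitem{St73} M.~R.~Stein, \emph{Surjective stability in dimension $0$ for $K_2$ and related functors}, Trans. Amer. Math. Soc. \textbf{178} (1973), 165--191.

\bibitem{St78} M.~R.~Stein, \emph{Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups}, Japan. J. Math. \textbf{4} (1978), 77--108.

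\bibitem{Step} A.~Stepanov, \emph{Structure of Chevalley groups over rings via universal localization}, J. Algebra \textbf{450} (2016), 522--548.

\bibitem{VSS} N.~Vavilov, A.~Smolensky, B.~Sury, \emph{Unitriangular factorizations of Chevalley groups}, J. Math. Sci. \textbf{183} (2012), 584--599.

\bibitem{VZ} N.~Vavilov, Z.~Zhang, \emph{Commutators of relative and unrelative elementary subgroups in Chevalley groups}, arXiv:2003.07230.

\bibitem{Wei} C.~A.~Weibel, \emph{The $K$-book}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
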